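\documentclass[a4paper,twoside]{amsart}

\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\htop{h_{\mathrm{top}}}
\def\hhom{h_{\mathrm{hom}}}
\def\hper{h_{\mathrm{per}}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}

\title{Entropy, homology and returning laps of graph maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves, Hric and Sousa Ramos proved that the topological entropy of a piecewise
monotone graph map is the larger of its homological entropy and the growth rate
of its periodic points of negative type. We give a short self-contained proof
without kneading theory. We count the laps of the $n$th iterate that are mapped
over themselves. By the Hopf trace formula their number is, up to an error
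$O(n)$, twice the number of fixed points of negative type minus the Lefschetz
number. By a first return argument its growth rate is the entropy. The same
count relates entropy to the radius of convergence of the Milnor--Thurston zeta
function.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Shub's Entropy Conjecture \cite{S} asks when growth in homology forces a map to
have at least as much topological entropy. For the first homology group of a
compact manifold, Manning \cite{Ma} showed that continuity is enough. For
piecewise monotone maps of graphs more is known: Alves, Hric and Sousa Ramos
\cite{AHS} proved that whenever homology fails to account for the entropy, the
orientation reversing periodic points do. The aim of this note is to prove their
theorem by a direct count.

We keep the terminology of \cite{AHS}. A \emph{graph} $G$ is a compact Hausdorff
space, possibly disconnected, made of finitely many arcs that meet only at
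endpoints. Its \emph{vertices} are the points with no neighborhood homeomorphic
to an open interval. A continuous map $f:G\to G$ induces linear maps $f_{*0}$ and
$f_{*1}$ on real homology. Writing $r$ for the spectral radius, its
\emph{homological entropy} and its \emph{Lefschetz numbers} are
\[
\hhom(f)=\log\max\{1,r(f_{*1})\},\qquad
\Lambda(f^n)=\tr f_{*0}^n-\tr f_{*1}^n .
\]

\begin{definition}
A continuous map $f:G\to G$ is a \emph{piecewise monotone graph} (\emph{PMG})
map if, for some finite set $C$, its restriction to every component of
$G\setminus C$ is injective.
\end{definition}

A fixed point of $f$ is \emph{of negative type} if it is not a vertex and $f$ is
decreasing on some interval around it. Let $\Fix^-(f)$ be the set of these
points. For a real sequence $(u_n)$ put
\[
\gamma(u_n)=\limsup_{n\to\infty}\frac1n\log\max\{1,|u_n|\},
\]
and let $\hper^-(f)=\gamma(\#\Fix^-(f^n))$. Milnor and Thurston \cite{MT} proved
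that $\htop(f)=\hper^-(f)$ when $G$ is an interval; see also
\cite[Theorem 4.11]{MTr}. On the circle, angle doubling has entropy $\log 2$ and
no periodic point of negative type. The general statement is the following.

\begin{theorem}[\cite{AHS}]\label{t1}
Every PMG map $f$ satisfies
\[
\htop(f)=\max\{\hper^-(f),\hhom(f)\}.
\]
\end{theorem}

Since $r(f_{*1})$ is algebraic, this has an immediate consequence.

\begin{corollary}[\cite{AHS}]
If $f$ is a PMG map and $\exp\htop(f)$ is transcendental, then
$\htop(f)=\hper^-(f)$.
\end{corollary}

In \cite{AHS}, Theorem \ref{t1} is approached through the
\emph{Milnor--Thurston zeta function}
\[
\zeta^{MT}(z)=\exp\sum_{n\ge1}\frac{a_n(f)}n z^n,
\qquad a_n(f)=2\#\Fix^-(f^n)-\Lambda(f^n).
\]
We do not need this function for Theorem \ref{t1}, but our count also gives its
relation to entropy.

\begin{theorem}[\cite{AHS}]\label{t2}
If $f$ is a PMG map and $\rho$ is the radius of convergence of $\zeta^{MT}(z)$,
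then $\rho>0$ and
\[
\htop(f)=-\log\min\{1,\rho\}.
\]
\end{theorem}

The arXiv version of \cite{AHS} states this as $0<\rho\le1$ and
$\htop(f)=-\log\rho$. The two formulations agree when $\htop(f)>0$. At zero
entropy the minimum is needed, and it is present in the proof given there: the
identity of an interval has $\zeta^{MT}(z)=1-z$ and $\rho=\infty$.

The proof in \cite{AHS} cuts the graph into intervals and develops a determinant
for pairs of operators of infinite rank. Two such determinants are compared with
each other and with homology. A zero of one of them is then located by adapting
the formulas of Misiurewicz and Szlenk \cite{MS} to graphs. For interval maps,
continuous or not, there are other treatments of the kneading determinant, by
combinatorics \cite{P,RT} and by transfer operators \cite{R}.

The proof below has no determinants. It shows that the number $N_n$ of
\emph{returning laps} of $f^n$ satisfies
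\[
a_n(f)=N_n+O(n)\qquad\text{and}\qquad\gamma(N_n)=\htop(f).
\]
Besides the definition of entropy by separated sets and the rule
$\htop(f^m)=m\htop(f)$ (see \cite{ALM}), the only result we quote is the Hopf
trace formula. In particular, neither Manning's inequality nor the
Misiurewicz--Szlenk formulas are assumed.

Several of the ideas are old. Balancing positive against negative fixed points
underlies the zeta functions of \cite{MT,AHS}, and is done directly in
\cite[Lemma 4.10]{MTr} for interval maps with finitely many nonrepelling
periodic orbits. The equality $\gamma(N_n)=\htop(f)$ is a form of the horseshoe
theorem of \cite{MS,Mi}, extended to graphs by Llibre and Misiurewicz \cite{LM}.
Lemmas \ref{l2} and \ref{l3} are standard parts of that theory. So are the
observation that a monotone image covers all but two of the intervals it meets,
and the use of a high iterate to remove the resulting constant. The first return
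argument in Lemma \ref{l4} is in the spirit of Hofbauer's Markov diagrams
\cite{Ho}. What we have not found in the literature is Lemma \ref{l1}, in which
a set of $O(n)$ points absorbs all the exceptional behavior, and the resulting
proof of the two theorems.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

Let $f:G\to G$ be a PMG map. Enlarge $C$ so that it contains the endpoints of
the arcs that make up $G$. The components of $G\setminus C$ are then open
intervals, which we call \emph{edges}. Let $d$ be their number, and identify
each of them with $]0,1[$. As $f$ is finite-to-one, the sets
\[
C_n=\bigcup_{k=0}^n f^{-k}(C)\qquad\text{and}\qquad Q_n=\bigcup_{k=0}^n f^k(C)
\]
are finite. Everything rests on two obvious facts:
\[
f^n(C_n)\subseteq Q_n\qquad\text{and}\qquad \#Q_n\le(n+1)\#C=O(n).
\]
Here and below, the constants in $O(n)$ depend only on $f$ and $C$.

An \emph{$n$-lap} is a component of $G\setminus C_n$; thus the $0$-laps are the
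edges. If $J$ is an $n$-lap, each of $J,f(J),\dots,f^n(J)$ lies in an edge, so
$f,\dots,f^{n+1}$ are injective on $J$. In particular the iterates of $f$ are
PMG maps. Moreover, $f^n$ maps $J$ monotonically onto an open interval with
endpoints in $Q_n$. Hence
\begin{equation}\label{cover}
f^n(J)\text{ contains every component of }G\setminus Q_n\text{ that it meets.}
\end{equation}

\begin{definition}
An $n$-lap $J$ is \emph{returning} if $J\cap Q_n=\emptyset$ and
$f^n(J)\cap J\ne\emptyset$. We write $N_n^+$ and $N_n^-$ for the numbers of
returning $n$-laps on which $f^n$ is increasing and decreasing, respectively,
and put $N_n=N_n^++N_n^-$.
\end{definition}

By \eqref{cover}, a returning lap is mapped over the whole component of
$G\setminus Q_n$ in which it lies, and so over itself. Note also that at most
$\#Q_n$ of the $n$-laps meet $Q_n$.

\subsection{Returning laps and traces}

The Hopf trace formula says that the Lefschetz number of a cellular self-map of
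a finite CW complex is the alternating sum of its traces on the cellular chain
groups \cite[Section 2.C]{Ha}.

\begin{lemma}\label{l1}
We have
\[
\#\Fix^-(f^n)=N_n^-+O(n)\qquad\text{and}\qquad
\Lambda(f^n)=N_n^--N_n^++O(n).
\]
Consequently $a_n(f)=N_n+O(n)$.
\end{lemma}

\begin{proof}
A decreasing returning lap is mapped over itself, so it contains exactly one
fixed point of $f^n$, and this point is of negative type. Any other point of
$\Fix^-(f^n)$ lies either in $C_n$ or in an $n$-lap that meets $Q_n$. In the
first case it belongs to $f^n(C_n)\subseteq Q_n$. In the second it is the only
fixed point in its lap. This proves the first formula.

Give $G$ the cell structure whose $0$-cells are the points of $C_n$ and whose
$1$-cells are the $n$-laps. In each $n$-lap $J$ choose a component $J'$ of
$J\setminus Q_n$. Let $\varphi:G\to G$ fix $C_n$, stretch each $J'$ increasingly
onto $J$, and collapse what remains of $J$ on either side of $J'$ to the
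adjacent endpoint of $J$. Then $\varphi$ is homotopic to the identity and
$\varphi(Q_n)\subseteq C_n$. So $g=\varphi\circ f^n$ is a cellular map homotopic
to $f^n$, and
\[
\Lambda(f^n)=\#\{x\in C_n: g(x)=x\}-\sum_J \delta_J,
\]
where $\delta_J$ is the coefficient of the cell $J$ in the image of $J$ under
$g$. The first term is $O(n)$, because $g(C_n)\subseteq\varphi(Q_n)$.

To find $\delta_J$, note that $\varphi^{-1}(J)=J'$ and that, by \eqref{cover},
$f^n(J)$ either misses $J'$ or contains it. If it misses $J'$, then
$\delta_J=0$. If it contains $J'$, then $g$ maps the interval $J\cap g^{-1}(J)$
homeomorphically onto $J$, so $\delta_J=\pm1$ according as $f^n$ increases or
decreases on $J$. The laps disjoint from $Q_n$ have $J'=J$, and therefore
contribute $N_n^+-N_n^-$ to the sum. There are only $O(n)$ other laps.
\end{proof}

\subsection{Returning laps and entropy}

Give $G$ the path metric in which edges have length one, truncated at $1$. Let
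$\ell_n$ be the number of $n$-laps.

\begin{lemma}\label{l2}
$\gamma(N_n)\le\htop(f)$.
\end{lemma}

\begin{proof}
Suppose that a component $K$ of $G\setminus Q_n$ contains returning laps
$J_1<\dots<J_p$. Those with even index less than $p$ have pairwise disjoint
closures contained in $K$, and $f^n$ maps each of them over $K$. If there are
$q$ of them, then all $q^k$ itineraries of length $k$ through these closures
occur under $f^n$. Since the closures are a positive distance apart,
$q\le\exp\htop(f^n)$. Thus $p\le2q+2\le 2e^{n\htop(f)}+2$. The lemma follows,
because $G\setminus Q_n$ has at most $d+\#Q_n=O(n)$ components.
\end{proof}

\begin{lemma}\label{l3}
$\htop(f)\le\gamma(\ell_n)$.
\end{lemma}

\begin{proof}
Let $x_0<\dots<x_p$ be $(n,\varepsilon)$-separated points in the closure of an
$n$-lap. For each $i$ there is $k<n$ such that $f^k(\,]x_{i-1},x_i[\,)$ is
longer than $\varepsilon$. For fixed $k$ these intervals are disjoint and lie in
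one edge, so $p\le n/\varepsilon$. Hence an $(n,\varepsilon)$-separated subset
of $G$ has at most $(1+n/\varepsilon)\ell_n$ points.
\end{proof}

\begin{lemma}\label{l4}
$\gamma(\ell_n)\le\max\{\log2,\gamma(N_n)\}<\infty$.
\end{lemma}

\begin{proof}
We regard the order $n$ as part of the data of an $n$-lap $J$. The
\emph{children} of $J$ are the $(n+1)$-laps inside it, and its \emph{ancestry}
is the chain $J_0\supseteq J_1\supseteq\dots\supseteq J_n=J$ in which $J_k$ is a
$k$-lap. Call $J$ \emph{full} if $f^n(J)$ is an entire edge. Edges are full, and
the following hold.
\begin{enumerate}
\item[(a)] A lap has at most two children that are not full, and at most $d$
that are. Indeed, for an $n$-lap $J$, every child except the first and the last
has both endpoints in $f^{-(n+1)}(C)$ and so is full. Distinct full children
cover distinct edges, as $f^{n+1}$ is injective on $J$.
\item[(b)] If $J$ is a full $n$-lap, then $f^n$ takes the $(n+k)$-laps in $J$
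bijectively to the $k$-laps in the edge $f^n(J)$, and the full ones correspond.
Indeed, $J\cap C_{n+k}=J\cap f^{-n}(C_k)$.
\end{enumerate}
By (a), $N_n\le\ell_n\le d(d+2)^n$, so $\gamma(N_n)$ is finite. Fix $t$ with
$0<t<\min\{1/2,e^{-\gamma(N_n)}\}$. It suffices to show that $\sum_n\ell_nt^n$
converges.

Give each $n$-lap the weight $t^n$. Say that a full $n$-lap $J$ \emph{leads from
$E$ to $E'$ in $j$ steps} if $J_0=E$, $f^n(J)=E'$, and exactly $j$ of
$J_1,\dots,J_n$ are full. Let $R$ be the $d\times d$ matrix whose entry
$R_{EE'}$ is the total weight of the laps, of all orders, leading from $E$ to
$E'$ in one step. By (a),
\[
R_{EE'}\le\sum_{n\ge1}2^{n-1}d\,t^n<\infty .
\]
Cutting an ancestry at its full members and using (b), we see that
$(R^j)_{EE'}$ is the total weight of the laps leading from $E$ to $E'$ in $j$
steps. An $n$-lap leading from an edge to itself either is returning or meets
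$Q_n$. Therefore
\[
\sum_{j\ge1}\tr R^j\le\sum_{n\ge1}(N_n+\#Q_n)\,t^n<\infty .
\]
By Proposition \ref{p1} in the Appendix, $r(R)<1$. So $\sum_{j\ge0}R^j$
converges, which means that the total weight $W$ of all full laps is finite.
Finally, every lap is reached from the last full member of its ancestry by
passing some number $k\ge0$ of times to a child that is not full. By (a),
\[
\sum_{n\ge0}\ell_nt^n\le W\sum_{k\ge0}(2t)^k<\infty. \qedhere
\]
\end{proof}

\begin{theorem}\label{t3}
Every PMG map $f$ satisfies $\htop(f)=\gamma(N_n)=\gamma(a_n(f))<\infty$.
\end{theorem}

\begin{proof}
Lemmas \ref{l1} and \ref{l2} give $\gamma(a_n(f))=\gamma(N_n)\le\htop(f)$. Now
apply Lemmas \ref{l3}, \ref{l4} and \ref{l1} to the PMG map $f^m$. Since
$a_n(f^m)=a_{mn}(f)$, we obtain
\[
m\htop(f)\le\max\{\log2,\gamma(a_n(f^m))\}\le\max\{\log2,m\gamma(a_n(f))\}.
\]
Divide by $m$ and let $m\to\infty$. Finiteness is part of Lemma \ref{l4}.
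\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The numbers $\tr f_{*0}^n$ lie between $0$ and the number of components of $G$,
so $\gamma(\Lambda(f^n))=\hhom(f)$ by Proposition \ref{p1}. By Lemma \ref{l1},
each of $\#\Fix^-(f^n)$ and $|\Lambda(f^n)|$ is at most $N_n+O(n)$, while
\[
N_n\le2\#\Fix^-(f^n)+|\Lambda(f^n)|+O(n).
\]
Hence $\gamma(N_n)=\max\{\hper^-(f),\hhom(f)\}$, and Theorem \ref{t3} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{l1}, $\zeta^{MT}=e^Ue^V$, where $U(z)=\sum_{n\ge1}N_nz^n/n$ and
$V(z)$ has bounded coefficients. Both $e^V$ and $e^{-V}$ converge in the unit
disc. The coefficients of $U$ are nonnegative, so those of $e^U$ dominate them,
and $U$ and $e^U$ have the same radius of convergence $\rho'$. By Theorem
\ref{t3},
\[
\min\{1,\rho\}=\min\{1,\rho'\}=e^{-\gamma(N_n)}=e^{-\htop(f)}>0. \qedhere
\]
\end{proof}

\section*{Appendix (Traces of powers of a matrix)}

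We used the following well-known fact twice.

\begin{proposition}\label{p1}
For a square matrix $A$ we have $\limsup_{j}|\tr A^j|^{1/j}=r(A)$. If
$\sum_j|\tr A^j|<\infty$, then $r(A)<1$.
\end{proposition}

\begin{proof}
For small $z$ we have $\sum_{j\ge0}(\tr A^j)z^j=\sum_\lambda(1-\lambda z)^{-1}$,
where $\lambda$ runs over the eigenvalues with multiplicity. The poles of this
rational function are exactly the points $1/\lambda$ with $\lambda\ne0$, so the
series has radius of convergence $1/r(A)$. If $\sum_j|\tr A^j|<\infty$, the
function is bounded in the open unit disc and thus has no pole in the closed
one.
\end{proof}

\end{document}
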